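# A short proof of the stratification theorem for real reductive group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the slice, quotient and stratification theorems of Heinzner, Schwarz and Stötzel, in their full generality. It rests on two elementary inequalities for the gradient flow of the norm square of the gradient map. The theory of semistable points, on which the original proof is built, is not assumed. Neither local normal forms nor real analytic geometry are used.

## 1. Introduction

### 1.1. Setting

Let $U$ be a compact Lie group whose complexification $U^{\mathbb C}$ acts holomorphically on a Kähler manifold $Z$. Assume that $U$ preserves the metric and has an equivariant moment map. Let $G\subset U^{\mathbb C}$ be a closed *compatible* subgroup. This means that $(k,\xi)\mapsto ke^\xi$ is a diffeomorphism $K\times\mathfrak p\to G$, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. Fix a $K$-invariant inner product on $\mathfrak p$, and write $k\xi$ for $\operatorname{Ad}(k)\xi$.

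Let $X\subset Z$ be a $G$-stable real submanifold, with the induced metric and its distance $d$. Submanifolds are embedded, hence locally closed, and may have components of different dimensions. Closures are taken in $X$. We do not assume that $X$ is complete or that $G$ is connected.

The moment map restricts to the *gradient map* $\mu\colon X\to\mathfrak p$. Put $\mu^\xi=\langle\mu,\xi\rangle$ and $\eta=\frac12|\mu|^2$. Let $\xi_X$ be the vector field generated by $\xi$, and $X^\xi$ its zero set. All we use about $\mu$ is that it is smooth and $K$-equivariant, and that $\nabla\mu^\xi=\xi_X$ for $\xi\in\mathfrak p$. Consequently

$$
\frac{d}{dt}\mu^\xi(e^{t\xi}x)=|\xi_X(e^{t\xi}x)|^2,\qquad \nabla\eta(x)=\mu(x)_X(x). \tag{1}
$$

The critical set of $\eta$ is therefore the union of the sets $C_\beta=\mu^{-1}(\beta)\cap X^\beta$. Let $\mathcal B=\{\beta\in\mathfrak p: C_\beta\neq\emptyset\}$.

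For $\beta\in\mathfrak p$, let $G^\beta,K^\beta,\mathfrak p^\beta$ be its centralizers. Let $\nu\colon X\to\mathfrak p^\beta$ be the orthogonal projection of $\mu-\beta$. Whenever the limits exist, put

$$
\bar q=\lim_{t\to\infty}e^{-t\beta}qe^{t\beta}\quad(q\in G),\qquad p(x)=\lim_{t\to\infty}e^{-t\beta}x\quad(x\in X).
$$

Let $P=G^{\beta+}$ be the parabolic subgroup of those $q$ for which $\bar q$ exists. Following [HSS], define

$$
S^{\beta+}=\{x\in X: p(x)\text{ exists and }\overline{G^\beta p(x)}\cap\nu^{-1}(0)\ne\emptyset\},\qquad S_\beta=G\cdot S^{\beta+}.
$$

The set $S_\beta$ is the *pre-stratum* of $\beta$.

If a group $L$ acts on a space $S$, call two points related when their orbit closures in $S$ meet. If this is an equivalence relation, the quotient space is the *topological Hilbert quotient* $S/\!\!/L$.

### 1.2. The theorem

**Theorem** (Heinzner–Schwarz–Stötzel [HSS]). *Let $\beta,\gamma\in\mathcal B$.*

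**(A) Slices.** *The sets $S^{\beta+}$ and $S_\beta$ are submanifolds of $X$, the first is $P$-stable, and the natural maps*
$$K\times^{K^\beta}S^{\beta+}\to G\times^PS^{\beta+}\to S_\beta$$
*are diffeomorphisms.*

**(B) Quotients.** *We have $S^{\beta+}\cap\nu^{-1}(0)=C_\beta$. The set of minima of $\eta|_{S_\beta}$ is $S_\beta\cap\mu^{-1}(K\beta)=KC_\beta$. The quotients $S^{\beta+}/\!\!/G^\beta$ and $S_\beta/\!\!/G$ exist, and the inclusions induce a commutative square of homeomorphisms*
$$
\begin{array}{ccc}
C_\beta/K^\beta&\longrightarrow&KC_\beta/K\\
\downarrow&&\downarrow\\
S^{\beta+}/\!\!/G^\beta&\longrightarrow&S_\beta/\!\!/G .
\end{array}
$$
*Each fibre of either Hilbert quotient contains exactly one closed orbit. This orbit meets $C_\beta$ and lies in the closure of every orbit in the fibre. All other orbits in the fibre have strictly larger dimension.*

**(C) Ordering.** *The conditions $K\beta=K\gamma$, $S_\beta=S_\gamma$ and $S_\beta\cap S_\gamma\ne\emptyset$ are equivalent. If they fail and $S_\gamma\cap\overline{S_\beta}\neq\emptyset$, then $|\gamma|>|\beta|$.*

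**(D) Covering.** *If $\mu$ is proper, then $X$ is the disjoint union of the pre-strata.*

**(E) Finiteness.** *If $X$ is compact, then there are only finitely many pre-strata.*

### 1.3. Previous work

For $G=U^{\mathbb C}$ and $X=Z$ compact, the theorem goes back to Kirwan [Ki] and, in the projective case, to Ness [Nes]. The only proof I know in the generality above is that of [HSS]. Besides its own analysis of the pre-strata, it uses four substantial earlier results:

- the slice theorem of Heinzner and Schwarz [HS];
- their quotient theorem for semistable points [HS];
- the openness of the set of semistable points, due to Heinzner and Stötzel [HSt];
- the convexity of the gradient images of abelian orbits [HSt].

Later treatments cover special cases. Böhm and Lafuente [BL] give a self-contained proof for linear actions. Georgoulas, Robbin and Salamon [GRS] treat complex groups on compact Kähler manifolds by the gradient flow. Paradan and Ressayre [PR] treat the product of a vector space and a compact Kähler manifold. Biliotti and Windare [BW] study the flow for real groups and compact $X$, quoting the theorems of [HS] and [HSS]. On manifolds, convergence of the flow is usually obtained by Duistermaat's argument [Le], from the Marle–Guillemin–Sternberg normal form and Łojasiewicz's theorem on analytic functions.

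### 1.4. What is new

The contribution is the proof, which uses none of the results just listed. It has three steps.

1. A Łojasiewicz inequality for $\eta$ follows by applying one estimate for a single vector field twice (§2). The same argument gives (E).
2. An integrated distance estimate shows that convergence of the flow, and its limit modulo $K$, depend only on the $G$-orbit (§3). No compactness is needed. The quotient and ordering statements then follow for all Morse strata at once (§4).
3. Local arguments at a critical point prove (A) and identify the Morse strata with the pre-strata (§5).

In [HSS] this identification is proved only for proper $\mu$. Here it holds always. The case $\beta=0$ reproves, for manifolds, the quotient theorem of [HS] and the openness of the set of semistable points.

Several ideas are borrowed. The exponent $3/4$ in §2 is known for linear actions from Neeman [Nee] (see [Wa]) and Fisher [F], and Fisher also reduces to the abelian case by conjugation. Woodward obtained explicit estimates from the normal form (see [Le]). Lemma 1 is the Cartan–Bochner averaging argument, and Lemma 4 is Łojasiewicz's length argument. Comparing two trajectories in one orbit is an idea of Calabi–Chen [CC] and Chen–Sun [CS], used in [GRS]. The immersion and repulsion arguments in §5 are shortened forms of those in [Ki] and [HSS].

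### 1.5. Prerequisites

Beyond calculus on manifolds we use only the following standard structure theory; see [Kn, Ch. VII], and note that $G=KG^\circ$.

- $\mathfrak p=K\mathfrak a$ for a maximal abelian subspace $\mathfrak a\subset\mathfrak p$.
- $G^\beta=K^\beta\exp\mathfrak p^\beta$ is compatible, and $\mathfrak p=\mathfrak p^\beta+[\mathfrak k,\beta]$.
- $P$ is closed, $G=KP$, $K\cap P=K^\beta$, and $\bar q\in G^\beta$ for $q\in P$.

We regard $G$ as a matrix group. Invariance of the inner product gives $[\mathfrak k,\xi]\perp\xi$ for every $\xi\in\mathfrak p$.

## 2. A gradient inequality

The complex structure is used only in the following lemma.

**Lemma 1.** *If $\xi\in\mathfrak p$ and $c\in X^\xi$, there are coordinates on $X$ centred at $c$ in which $\xi_X=\sum\lambda_jx_j\partial_j$ with $\lambda_j\in\mathbb R$.*

*Proof.* The compact torus $T=\overline{\exp(i\mathbb R\xi)}\subset U$ fixes $c$. Take a holomorphic map $f$ from a $T$-stable neighbourhood of $c$ in $Z$ to $T_cZ$, with $f(c)=0$ and $df_c=\mathrm{id}$. Averaging over $T$ makes $f$ equivariant. Then $f$ carries $(i\xi)_Z$ to a skew-Hermitian linear vector field. Being holomorphic, it carries $\xi_Z$ to a Hermitian one, $H$.

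Since $e^{t\xi}$ preserves $X$, the operator $H$ preserves $T_cX$. So it commutes with the orthogonal projection $\mathrm{pr}\colon T_cZ\to T_cX$. Thus $\mathrm{pr}\circ f|_X$ is a chart near $c$ in which $\xi_X$ is the symmetric operator $H|_{T_cX}$. Diagonalize it. ∎

**Lemma 2.** *Let $x_n\to c$ in $X$ and $\xi_n\to\xi$ in $\mathfrak a$. Put $e_n=|(\xi_n)_X(x_n)|$. Then, as $n\to\infty$,*
$$|\xi_X(x_n)|=O(e_n),\qquad \mu^\xi(x_n)-\mu^\xi(c)=O(e_n^2).$$

*Proof.* If $\xi_X(c)\ne0$, then $e_n$ has a positive limit and there is nothing to prove. Otherwise write the coordinates of Lemma 1 as $(v,w)$, where $w$ collects those with $\lambda_j\neq0$. The function $\mu^\xi$ is critical along $X^\xi=\{w=0\}$, so near $c$
$$|\xi_X|=O(|w|),\qquad \mu^\xi-\mu^\xi(c)=O(|w|^2).$$
It remains to show that $|w(x_n)|=O(e_n)$.

The $w$-component of $\xi_X$ has norm at least $\lambda|w|$ for some $\lambda>0$. For $\zeta\in\mathfrak a$, the field $\zeta_X$ is tangent to $X^\xi$ because $[\zeta,\xi]=0$. Its $w$-component is therefore $O(|\zeta|\,|w|)$. Taking $\zeta=\xi_n-\xi$, we see that the $w$-component of $(\xi_n)_X(x_n)$ has norm at least $(\lambda-o(1))|w(x_n)|$. ∎

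**Proposition 3.** *Let $c\in X$ and $\beta=\mu(c)$. There is $M>0$ such that, on a neighbourhood of $c$,*
$$\operatorname{dist}(\mu,K\beta)^3\le M|\nabla\eta|^2,\qquad |\eta-\eta(c)|^{3/4}\le M|\nabla\eta|. \tag{2}$$
*In particular, all critical points of $\eta$ in this neighbourhood lie in $KC_\beta$.*

*Proof.* It suffices to show that every sequence $x_n\to c$ has a subsequence on which (2) holds for some $M$. We pass to subsequences freely.

Choose $k_n\in K$ with $k_n\mu(x_n)\in\mathfrak a$ and $k_n\to k$. All terms in (2) are $K$-invariant, so we may replace $x_n$ and $c$ by $k_nx_n$ and $kc$. Then $\beta_n:=\mu(x_n)\to\beta$ in $\mathfrak a$. Put
$$\varepsilon_n=|\nabla\eta(x_n)|=|(\beta_n)_X(x_n)|,\qquad\delta_n=|\beta_n-\beta|.$$
Lemma 2, applied to $\beta_n\to\beta$, gives
$$|\beta_X(x_n)|=O(\varepsilon_n),\qquad\langle\beta_n-\beta,\beta\rangle=O(\varepsilon_n^2). \tag{3}$$

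We claim that $\delta_n^3=O(\varepsilon_n^2)$, which gives the first inequality. We may assume that $\delta_n>0$ and that the unit vectors $u_n=(\beta_n-\beta)/\delta_n$ converge to some $u\in\mathfrak a$. By (3), $|(u_n)_X(x_n)|=O(\varepsilon_n/\delta_n)$. So Lemma 2, applied to $u_n\to u$, gives
$$\delta_n\langle u_n,u\rangle=\mu^u(x_n)-\mu^u(c)=O(\varepsilon_n^2/\delta_n^2).$$
Since $\langle u_n,u\rangle\to1$, the claim follows.

Finally, since $\varepsilon_n$ is bounded, the claim and (3) give
$$\eta(x_n)-\eta(c)=\langle\beta_n-\beta,\beta\rangle+\tfrac12\delta_n^2=O(\varepsilon_n^{4/3}).\qquad∎$$

## 3. The gradient flow

Write $x(t)$ for the trajectory of $-\nabla\eta$ starting at $x$, and $x(\infty)$ for its limit if there is one. Such a limit is a critical point. The flow is $K$-equivariant.

By (1) and uniqueness for differential equations,
$$x(t)=a(t)x,\qquad\text{where } a(t)\in G,\quad \dot a=-\mu(x(t))\,a,\quad a(0)=1. \tag{4}$$
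Since $|\mu(x(t))|$ does not increase, $a$ has bounded speed for a right-invariant metric on $G$. Such a metric is complete, so $a(t)$ stays in a compact set on bounded time intervals. Hence $x(t)$ exists for all $t\ge0$ and lies in $Gx$.

**Lemma 4.** *Let $c\in X$, let $\beta=\mu(c)$, and let $V$ be a neighbourhood of $c$. There is an open neighbourhood $V'$ of $c$ with the following property. If $x\in V'$ and $\eta(x(t))\ge\eta(c)$ for all $t\geq0$, then the trajectory has finite length and converges to a point of $V\cap KC_\beta$.*

*In particular, a trajectory with an accumulation point as $t\to\infty$ has finite length and converges to that point.*

*Proof.* Choose a compact ball in $V$, with centre $c$ and radius $r$, on which (2) holds. Put
$$V'=\{x: d(x,c)+4M|\eta(x)-\eta(c)|^{1/4}<r\}.$$
Let $h(t)=\eta(x(t))-\eta(c)\ge0$. If $h$ vanishes at some time, the trajectory is stationary. Otherwise, as long as it stays in the ball,
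$$-\frac d{dt}h^{1/4}=\tfrac14h^{-3/4}|\dot x|^2\ge\frac{|\dot x|}{4M}.$$
Its length up to any such time is thus at most $4Mh(0)^{1/4}<r-d(x,c)$. So it never leaves the ball, has finite length, and converges. The limit lies in $KC_\beta$ by Proposition 3.

For the last statement, take $c$ to be the accumulation point. Then $\eta\ge\eta(c)$ along the trajectory, and the trajectory enters $V'$. ∎

**Lemma 5.** *If $x(\infty)$ exists and $y\in Gx$, then $y(\infty)$ exists and lies in $Kx(\infty)$.*

*Proof.* By (4), $y(t)=g(t)x(t)$ for a smooth curve in $G$ satisfying $\dot g=-\mu(y)g+g\mu(x)$. Here and in the next two formulas we suppress $t$.

Write $g=ke^\xi$ with $k(t)\in K$ and $\xi(t)\in\mathfrak p$, so that $k^{-1}y=e^\xi x$. Multiply the equation for $\dot g$ by $k^{-1}$ on the left and by $e^{-\xi}$ on the right:
$$k^{-1}\dot k+\int_0^1e^{s\operatorname{ad}\xi}\dot\xi\,ds=-\mu(e^\xi x)+e^{\operatorname{ad}\xi}\mu(x).$$
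The $\mathfrak p$-component of an element of $[\xi,\mathfrak g]$ lies in $[\xi,\mathfrak k]$. Taking $\mathfrak p$-components therefore gives $\dot\xi\equiv\mu(x)-\mu(e^\xi x)$ modulo $[\xi,\mathfrak k]$, a subspace orthogonal to $\xi$. By (1) and the Cauchy–Schwarz inequality,
$$\frac d{dt}\frac{|\xi|^2}2=\mu^\xi(x)-\mu^\xi(e^\xi x)=-\int_0^1|\xi_X(e^{s\xi}x)|^2ds\le-d(x,e^\xi x)^2 .$$
Integrating, we obtain
$$\int_0^\infty d\big(x(t),k(t)^{-1}y(t)\big)^2\,dt\le\tfrac12|\xi(0)|^2<\infty .$$
So $k(t_n)^{-1}y(t_n)\to x(\infty)$ for some $t_n\to\infty$. As $K$ is compact, $y(t)$ has an accumulation point in $Kx(\infty)$. Apply Lemma 4. ∎

## 4. The Morse strata

For $\beta\in\mathcal B$ define the *Morse stratum*
$$W_\beta=\{x\in X: x(\infty)\text{ exists and lies in }KC_\beta\}.$$
It is $G$-stable by Lemma 5, and it contains $KC_\beta\neq\emptyset$. In this section we prove (C), (D), (E) and the $G$-part of (B), with $W_\beta$ in place of $S_\beta$. In §5 we show that $W_\beta=S_\beta$.

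**4.1. Covering and finiteness.** Clearly $W_\beta=W_\gamma$ if $K\beta=K\gamma$, and $W_\beta\cap W_\gamma=\emptyset$ otherwise. If $\mu$ is proper, every trajectory stays in a compact set and so converges by Lemma 4. Hence the $W_\beta$ cover $X$. If $X$ is compact, finitely many of the neighbourhoods in Proposition 3 cover it, so $\mathcal B$ consists of finitely many $K$-orbits.

**4.2. Minima.** The function $\eta$ strictly decreases along nonstationary trajectories. Hence $|\mu|\ge|\beta|$ on $W_\beta$, with equality exactly on $KC_\beta$. In particular $W_\beta\cap\mu^{-1}(K\beta)=KC_\beta$.

**4.3. Ordering and continuity.** Let $x_n\in W_\beta$ converge to $x\in W_\gamma$. For each $t$ we have $|\mu(x(t))|=\lim_n|\mu(x_n(t))|\ge|\beta|$. Hence $|\gamma|\ge|\beta|$.

Suppose that $|\gamma|=|\beta|$. Apply Lemma 4 to $c=x(\infty)$ and an arbitrary neighbourhood $V$ of $c$, and choose $t$ with $x(t)\in V'$. For large $n$ we have $x_n(t)\in V'$, and $\eta\ge\eta(c)$ along the trajectory of $x_n$. Thus $x_n(\infty)\in V\cap KC_\gamma$.

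This shows that $K\beta=K\gamma$, which completes (C). It also shows that $x\mapsto x(\infty)$ is continuous on $W_\beta$.

**4.4. The quotient.** By 4.3 and Lemma 5,
$$\pi\colon W_\beta\to KC_\beta/K,\qquad \pi(x)=Kx(\infty),$$
is a continuous $G$-invariant map to a Hausdorff space. So it is constant on orbit closures in $W_\beta$. On the other hand, $Kx(\infty)\subset\overline{Gx}$ by (4). Therefore $\pi(x)=\pi(y)$ if and only if the orbit closures of $x$ and $y$ meet in $W_\beta$.

Thus $W_\beta/\!\!/G$ exists, and $\pi$ induces a continuous inverse of the natural continuous map $KC_\beta/K\to W_\beta/\!\!/G$.

**4.5. Closed orbits.** Let $x\in W_\beta$ and $c=x(\infty)$. We claim that
$$\dim Gx\le\dim Gc\quad\Longrightarrow\quad x\in Gc. \tag{5}$$
Let $\mathfrak m\subset\mathfrak g$ be a complement of the isotropy algebra of $c$, with any norm. There is a constant $M'$ such that $|\zeta|\le M'|\zeta_X(z)|$ for all $\zeta\in\mathfrak m$ and all $z$ near $c$.

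If $\dim Gx\le\dim Gc=\dim\mathfrak m$, then for all $t$ beyond some $t_0$ the map $\zeta\mapsto\zeta_X(x(t))$ is an isomorphism from $\mathfrak m$ onto the tangent space of $Gx$. So $\dot x(t)=\zeta(t)_X(x(t))$ for a continuous curve $\zeta(t)\in\mathfrak m$. The trajectory has finite length, so $\int_{t_0}^\infty|\zeta|\,dt<\infty$. The solution of $\dot b=\zeta b$, $b(t_0)=1$, therefore has finite length in $G$ and converges. Since $x(t)=b(t)x(t_0)$, we get $c=b(\infty)x(t_0)$. This proves (5).

Now fix $c\in C_\beta$. Every orbit in the fibre $\pi^{-1}(Kc)$ has $Gc$ in its closure. By (5), those other than $Gc$ have strictly larger dimension. A point $x\in\overline{Gc}\cap W_\beta$ lies in this fibre, and $\dim Gx\le\dim Gc$ by semicontinuity of rank. So $x\in Gc$. Hence $Gc$ is closed in $W_\beta$, and it is the only closed orbit in its fibre.

## 5. The Morse strata are the pre-strata

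Fix $\beta\in\mathcal B$ and put
$$F=\{x\in X^\beta:\mu^\beta(x)=|\beta|^2\},\qquad Y=\{x\in X: p(x)\text{ exists and lies in }F\}.$$
Then $C_\beta\subset F\subset Y$.

The function $\mu^\beta$ is $K^\beta$-invariant and is critical along $X^\beta$. Since $G^\beta=K^\beta\exp\mathfrak p^\beta$, it is constant on each $G^\beta$-orbit in $X^\beta$. So $F$ is $G^\beta$-stable. For $q\in P$ and $y\in Y$ we have $p(qy)=\bar q\,p(y)$, so $Y$ is $P$-stable. By (1),
$$\mu^\beta\ge|\beta|^2\quad\text{on }\overline Y. \tag{6}$$

**Lemma 6.**

(a) *$Y$ is a submanifold, and $p$ is continuous on $Y$. For $c\in F$, the space $T_cY$ is the sum of the eigenspaces of the linearization $d\beta_X(c)$ with eigenvalues $\geq0$.*

(b) *$|\mu|\ge|\beta|$ on $\overline Y$, with equality exactly on $C_\beta$.*

(c) *$Y\cap\nu^{-1}(0)=C_\beta$.*

*Proof.* (a) At $c\in F$, group the coordinates of Lemma 1 as $(x_-,x_0,x_+)$ according to the sign of $\lambda_j$, and work in a product of balls. The flow $e^{-t\beta}$ expands $x_-$, fixes $x_0$ and contracts $x_+$. So $\{x_-=0\}\subset Y$, and on this set $p(0,x_0,x_+)=(0,x_0,0)$.

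The points of a small sphere $\{(x_-,0,0):|x_-|=r\}$ tend to $c$ under $e^{t\beta}$ as $t\to\infty$. By (1), $\mu^\beta<|\beta|^2$ on this compact sphere, and hence on a neighbourhood of it. Every point sufficiently near $c$ with $x_-\ne0$ is carried into that neighbourhood by some $e^{-t\beta}$. By (6), such a point is not in $Y$.

Thus $Y=\{x_-=0\}$ near $c$, which proves (a) near $F$. The general case follows because $e^{-t\beta}$ preserves $Y$ and $p$, and moves any $y\in Y$ arbitrarily close to $p(y)$.

(b) Suppose that equality holds in (6) at $y$. Then $t\mapsto\mu^\beta(e^{t\beta}y)$ is minimal at $t=0$, so $y\in X^\beta$ by (1). Now use (6) and the identity
$$|\mu|^2-|\beta|^2=|\mu-\beta|^2+2(\mu^\beta-|\beta|^2).$$

(c) Clearly $\nu=0$ on $C_\beta$. Conversely, let $y\in Y$ satisfy $\mu(y)-\beta\perp\mathfrak p^\beta$. Then equality holds in (6), so $y\in X^\beta$ as in (b). For $\kappa\in\mathfrak k$, equivariance gives
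$$0=d\mu^\beta(\kappa_X(y))=\langle[\kappa,\mu(y)],\beta\rangle=-\langle\mu(y)-\beta,[\kappa,\beta]\rangle .$$
So $\mu(y)-\beta$ is orthogonal to $\mathfrak p^\beta+[\mathfrak k,\beta]=\mathfrak p$, and $y\in C_\beta$. ∎

If $x\in S^{\beta+}$, then $\mu^\beta$ is constant on $\overline{G^\beta p(x)}$. This set contains a zero of $\nu$, where $\mu^\beta=|\beta|^2$, so it lies in $F$. Hence, by (c),
$$S^{\beta+}=\{y\in Y:\overline{G^\beta p(y)}\cap C_\beta\ne\emptyset\}.$$

For $c\in C_\beta$, let $V'_c$ be the neighbourhood given by Lemma 4 with $V=X$. Let $\Omega$ be the open set $\bigcup_{c\in C_\beta}GV'_c$.

**Lemma 7.** *For $y\in Y$ the following are equivalent:*

1. *$y\in S^{\beta+}$;*
2. *$\overline{G^\beta y}$ meets $C_\beta$;*
3. *$y\in\Omega$;*
4. *$y\in W_\beta$.*

*In particular, $S^{\beta+}$ is a $P$-stable open subset of $Y$, and $S_\beta\subset W_\beta$.*

Condition 2 is the form of the definition of $S^{\beta+}$ used in [HSS, §5].

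*Proof.* 1 ⇒ 2 holds because $p(y)\in\overline{G^\beta y}$, and 2 ⇒ 3 is clear.

3 ⇒ 4. Since $Gy=KPy\subset KY$, Lemma 6(b) gives $|\mu|\ge|\beta|$ on $Gy$. So Lemma 4 applies to a point of $Gy\cap V'_c$ and shows that it lies in $W_\beta$. As $W_\beta$ is $G$-stable, $y\in W_\beta$.

4 ⇒ 1. We have $y(\infty)\in\overline{Gy}=K\,\overline{Py}$. So there are $q_n\in P$ such that $q_ny$ converges to a point $c\in\overline Y$ with $|\mu(c)|=|\beta|$. By Lemma 6(b), $c\in C_\beta$. By continuity of $p$ on $Y$, we get $\bar q_n\,p(y)=p(q_ny)\to c$. ∎

**Proof of (A).** By Lemmas 6 and 7, $S^{\beta+}$ is a $P$-stable submanifold. The map $K\times^{K^\beta}S^{\beta+}\to G\times^PS^{\beta+}$ is a diffeomorphism, because it covers the diffeomorphism $K/K^\beta\to G/P$ and is a diffeomorphism on each fibre. Call this manifold $E$. We must show that the $G$-equivariant map $\Psi\colon E\to X$, whose image is $S_\beta$, is an embedding.

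The map $[k,y]\mapsto(k\beta,ky)$ identifies $E$ with a submanifold of $K\beta\times X$, and $\Psi$ with the second projection. On $K\beta\times X$ define
$$f(\gamma,x)=\langle\mu(x),\gamma\rangle-|\beta|^2 .$$
By (6), $f\ge0$ on $E$. For $c\in C_\beta$ we have $f(\gamma,c)=-\frac12|\gamma-\beta|^2$. This has two consequences.

- *$\Psi$ is an immersion at $(\beta,c)$.* This point is critical for $f$, since $d\mu^\beta(c)=0$. The Hessian of $f$ there is nonnegative on the tangent space of $E$ and negative definite on $T_\beta(K\beta)\times0$. So these two subspaces meet only in $0$.
- *If $(\gamma_n,x_n)\in E$ and $x_n\to c$, then $\gamma_n\to\beta$.* Indeed, $K\beta$ is compact, and every accumulation point $\gamma$ of $(\gamma_n)$ satisfies $f(\gamma,c)\ge0$.

By the first, $\Psi$ embeds a neighbourhood $N$ of $(\beta,c)$ in $E$. By the second, $\Psi^{-1}(V)\subset N$ for some open neighbourhood $V$ of $c$ in $X$. So $\Psi^{-1}(V)\to V$ is an embedding, and by equivariance so is $\Psi^{-1}(gV)\to gV$ for every $g\in G$.

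Every orbit in $S_\beta$ has a point of $C_\beta$ in its closure. So, as $c$ and $g$ vary, the open sets $gV$ cover $S_\beta$. Hence $\Psi$ is an embedding. ∎

**Lemma 8.** *$W_\beta=S_\beta$.*

*Proof.* By Lemma 7, it remains to show that each $x\in W_\beta$ lies in $S_\beta$. Translating by $K$, we may assume that $c=x(\infty)\in C_\beta$.

By (A), there are coordinates $(v,w)$ centred at $c$ in which $S_\beta=\{w=0\}$. Every $\xi_X$ is tangent to $S_\beta$. Its $w$-component at a point $z$ therefore has the form $B(\xi,z)w$, with a matrix $B$ depending continuously on $(\xi,z)$.

The matrix $B(\beta,c)$ represents the map induced by $d\beta_X(c)$ on $T_cX/T_cS_\beta$. Since $T_cS_\beta\supset T_cY$, Lemma 6(a) shows that it is diagonalizable with negative eigenvalues. After a linear change of $w$, it is diagonal.

Along the trajectory, for large $t$,
$$\dot w=-B\big(\mu(x(t)),x(t)\big)\,w,\qquad B\big(\mu(x(t)),x(t)\big)\to B(\beta,c).$$
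So $|w(t)|$ is eventually nondecreasing. Since it tends to $0$, it is eventually $0$. Thus $x(t)\in S_\beta$ for large $t$, and $x\in S_\beta$ by (4). ∎

**End of the proof of the Theorem.** Lemma 8 and §4 give (C), (D), (E) and all statements of (B) about $G$ acting on $S_\beta$. Lemma 6(c) gives $S^{\beta+}\cap\nu^{-1}(0)=C_\beta$.

The triple $(G^\beta,Y,\nu|_Y)$ satisfies the hypotheses we have used for $(G,X,\mu)$. Indeed, $\nu$ is $K^\beta$-equivariant, and for $\xi\in\mathfrak p^\beta$ the function $\nu^\xi$ differs from $\mu^\xi$ by a constant, while $\xi_X$ is tangent to $Y$. The zero fibre of $\nu|_Y$ is $C_\beta$.

Lemma 7, applied to this triple and the value $0$, shows that its Morse stratum for $0$ is $\{y\in Y:\overline{G^\beta y}\cap C_\beta\ne\emptyset\}$. By Lemma 7 for the original triple, this set is $S^{\beta+}$. So 4.4 and 4.5 give the statements of (B) about $G^\beta$ acting on $S^{\beta+}$, including the homeomorphism $C_\beta/K^\beta\to S^{\beta+}/\!\!/G^\beta$.

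Finally, $C_\beta/K^\beta\to KC_\beta/K$ is continuous and surjective. It is injective because $\mu$ is equivariant and equals $\beta$ on $C_\beta$. It is closed because $K$ is compact and $C_\beta$ is closed. The square in (B) is induced by inclusions, so it commutes, and its fourth side is a homeomorphism too. ∎
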